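# Sharp dimension-free Cheeger inequalities for the graph connection Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandeira, Singer and Spielman proved that the frustration constant of $O(d)$ synchronization satisfies $\bar\lambda\le\nu_G\le 1026\,d^4\,\bar\lambda/\gamma$. Here $\bar\lambda$ is the mean of the $d$ smallest eigenvalues of the connection Laplacian, and $\gamma$ is the spectral gap of the graph. We prove $\nu_G\le(2/\gamma+7)\bar\lambda$ by an explicit rounding algorithm. For every $d\ge2$ and every $\gamma\in(0,1)$ we construct an instance with $\nu_G>(2/\gamma)\bar\lambda$. We also prove a version for individual eigenvalues: there is a single orthogonal frame field whose $k$-th column has frustration at most $(2+o(1))\lambda_k/\gamma$ for every $k$, where $o(1)\to0$ as $\gamma\to0$. As a consequence, $SO(d)$ synchronization is controlled by the first $d-1$ eigenvalues, which answers a question of the same authors.

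## 1. Introduction

### Setting

Let $G$ be a finite connected graph on a vertex set $V$ with $|V|\ge 2$. It has weights $w_{ij}=w_{ji}\ge0$ and no loops. Each edge carries a matrix $\rho_{ij}=\rho_{ji}^T\in O(d)$. Let $\gamma\in(0,2]$ be the second smallest eigenvalue of the normalized graph Laplacian.

We write $\mathbb E_{ij}$ for the average over ordered pairs with probability proportional to $w_{ij}$. We write $\mathbb E_i$ for the average under the marginal distribution $\pi$. For $x:V\to\mathbb R^d$ put
$$(Ax)_i=\frac{\sum_j w_{ij}\rho_{ij}x_j}{\sum_j w_{ij}},\qquad L=I-A .$$
The operator $L$ is similar to the normalized connection Laplacian. It is self-adjoint on $L^2(\pi;\mathbb R^d)$, with eigenvalues $0\le\lambda_1\le\lambda_2\le\dots\le2$. Put
$$\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d),\qquad \bar\lambda=\tfrac1d\operatorname{tr}\Lambda .$$

A *field* is a map $X:V\to\mathbb R^{d\times d}$. Operators act on fields column by column. A field is a *potential* if every $X_i$ is orthogonal. It is a *contraction field* if every $X_i$ has operator norm at most $1$. For fields $X,Y$ define the $d\times d$ matrices
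$$\langle X,Y\rangle=\mathbb E_i\,X_i^TY_i,\qquad F(X)=\langle X,LX\rangle=\tfrac12\,\mathbb E_{ij}\,(X_i-\rho_{ij}X_j)^T(X_i-\rho_{ij}X_j).$$
The frustration of a potential $g$ is $\nu(g)=\frac1d\operatorname{tr}F(g)$, and $\nu_G=\min_g\nu(g)$. These agree with the definitions in [2]. The entry $F(g)_{kk}$ is the frustration of the $k$-th column of $g$.

Throughout, $\|\cdot\|$ is the Frobenius norm, $\bullet$ is the Frobenius inner product, and $\preceq$ is the positive semidefinite order.

### Previous results

The main theorem of Bandeira, Singer and Spielman [2] is
$$\bar\lambda\ \le\ \nu_G\ \le\ \frac{1026\,d^3}{\gamma}\sum_{k\le d}\lambda_k\ =\ \frac{1026\,d^4}{\gamma}\,\bar\lambda. \tag{1}$$
They also find a single unit vector field of frustration at most $44\lambda_1/\gamma$. They suggest that the first $d-1$ eigenvectors should suffice for $SO(d)$, and leave that analysis open.

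To my knowledge, (1) is the best published bound for general $d$. Later work has gone in other directions:

- Cheeger and Buser inequalities for frustration indices of vertex subsets [9, 11];
- a geometric framework for synchronization [5];
- an extension of the framework of [2] to anisotropic sheaf Laplacians [6];
- bounds on the distance to a planted solution in terms of the noise [3, 8, 10, 12].

### New results

Set
$$\beta=\gamma/2\quad\text{if } d\ge2,\qquad\qquad \beta=\gamma\quad\text{if } d=1 .$$
An *eigenfield* is a field $X$ with $\langle X,X\rangle=I$ and $LX=X\Lambda$. Its columns are orthonormal eigenvectors for $\lambda_1,\dots,\lambda_d$.

**Theorem 1.** *Let $X$ be an eigenfield, with polar decompositions $X_i=U_iP_i$, where $U_i\in O(d)$ and $P_i\succeq0$.*

*(a) The potential $U$ satisfies $\nu(U)\le(1+2/\beta)\bar\lambda$.*

*(b) From $X$ one can compute, with at most two $d\times d$ singular value decompositions per vertex and one pass through the graph, a potential $g$ with*
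$$\nu_G\le\nu(g)\le\Big(\frac1\beta+7\Big)\bar\lambda\le\Big(\frac2\gamma+7\Big)\bar\lambda .$$

Part (a) concerns the algorithm of [2], except that at a singular $X_i$ we take any polar factor instead of the identity. Since $\bar\lambda\le\nu_G$, part (b) is a $(2/\gamma+7)$-approximation algorithm in every dimension.

**Theorem 2.** *For every $d\ge1$ and every $\gamma\in(0,1)$, there is an $O(d)$ connection on a graph with spectral gap exactly $\gamma$ such that $\nu_G>\bar\lambda/\beta$.*

Thus, for $\gamma<1$, the best factor that can replace $1026d^4/\gamma$ in (1) is determined up to an additive constant. It lies in $(2/\gamma,\ 2/\gamma+7]$ for every $d\ge2$, and in $(1/\gamma,\ 1/\gamma+7]$ for $d=1$.

Both (1) and Theorem 1 compare only traces. The next theorem compares the matrices themselves. Put
$$C_\beta=\min\Big\{1+\frac2\beta,\ \ \frac1\beta+\log_4\frac1\beta+3\Big\}.$$

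**Theorem 3.** *There is a potential $g$ with*
$$F(g)\preceq C_\beta\,\Lambda .$$
*In particular, for all $k\le d$ simultaneously, the $k$-th column of $g$ has frustration at most $C_\beta\lambda_k$, and the $k$-th smallest eigenvalue of $F(g)$ lies in $[\lambda_k,\ C_\beta\lambda_k]$.*

The eigenvalues here may have arbitrarily different orders of magnitude. By Theorem 2, the leading term $1/\beta$ of $C_\beta$ is optimal.

**Corollary 4.** *Let $d\ge2$ and suppose all $\rho_{ij}\in SO(d)$. Let $\nu_G^{SO}$ be the minimum of $\nu(g)$ over $g:V\to SO(d)$, and let $\bar\lambda'=\frac1{d-1}\sum_{k<d}\lambda_k$. Then*
$$\bar\lambda'\le\nu_G^{SO}\le 2C_\beta\,\bar\lambda' .$$

### Method and credits

The proof in [2] applies the Poincaré inequality to the pointwise lengths of eigenvectors and of their pairwise sums, and then takes a union bound. We apply it once, to the matrix modulus $P_i$. This uses the Araki–Yamagami inequality [1], which we reprove with a remainder term by the doubly stochastic device of Hoffman and Wielandt [7].

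The remainder term and a clipping of singular values give the sharp constant in Theorem 1. For Theorem 3 we reweight the eigenvectors before rounding. The weight comes from a matrix version of the Gale–Nikaidô–Debreu equilibrium lemma [4].

## 2. A Poincaré inequality for the matrix modulus

Consider two matrices $UP$ and $U'P'$ with $U,U'\in O(d)$ and $P,P'\succeq0$. Choose orthonormal eigenbases $Pv_r=p_rv_r$ and $P'v'_s=q_sv'_s$. Put
$$a_{rs}=v_r\cdot v'_s,\qquad b_{rs}=Uv_r\cdot U'v'_s,\qquad m_{rs}=\frac{a_{rs}^2+b_{rs}^2}2,\qquad c_{rs}=\frac{(a_{rs}-b_{rs})^2}2 .$$
The matrices $(a_{rs})$ and $(b_{rs})$ are orthogonal, so $(m_{rs})$ is doubly stochastic. Also $a_{rs}b_{rs}=m_{rs}-c_{rs}$.

For real functions $f,h$ we have $Uf(P)=\sum_r f(p_r)(Uv_r)v_r^T$, and hence
$$Uf(P)\bullet U'h(P')=\sum_{r,s}f(p_r)h(q_s)\,(m_{rs}-c_{rs}). \tag{2}$$
Expanding, and using the row and column sums of $m$, gives
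$$\begin{aligned}(UP-U'P')&\bullet\big(Uh(P)-U'h(P')\big)\\&=\sum_{r,s}\Big[(p_r-q_s)\big(h(p_r)-h(q_s)\big)m_{rs}+\big(p_rh(q_s)+q_sh(p_r)\big)c_{rs}\Big].\end{aligned} \tag{3}$$

Now let $X$ be any field, with polar decompositions $X_i=U_iP_i$. On the edge $(i,j)$ we use the notation above for the pair $X_i=U_iP_i$ and $\rho_{ij}X_j=(\rho_{ij}U_j)P_j$. The dependence of $p,q,m,c$ on the edge is suppressed. Define
$$M=\mathbb E_iP_i=\langle X,U\rangle,$$
$$\mathcal V=\mathbb E_i\|P_i-M\|^2=\operatorname{tr}\langle X,X\rangle-\|M\|^2,\qquad \mathcal W=\mathbb E_{ij}\sum_{r,s}p_rq_sc_{rs}\ \ge 0 .$$

**Lemma 5.** *For every field $X$, we have $\beta\,\mathcal V+\mathcal W\le\operatorname{tr}F(X)$.*

*Proof.* By (3) with $h(p)=p$,
$$\operatorname{tr}F(X)=\tfrac12\,\mathbb E_{ij}\sum_{r,s}(p_r-q_s)^2m_{rs}+\mathcal W .$$
We have $m_{rs}\ge a_{rs}^2/2$ in general, and $m_{rs}=a_{rs}^2=1$ when $d=1$. So $m_{rs}\ge(\beta/\gamma)a_{rs}^2$ in all cases. Moreover,
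$$\sum_{r,s}(p_r-q_s)^2a_{rs}^2=\|P_i-P_j\|^2.$$
Finally, the Poincaré inequality of $G$, applied to each entry of $P$, gives $\frac12\mathbb E_{ij}\|P_i-P_j\|^2\ge\gamma\mathcal V$. ∎

## 3. Proof of Theorem 1

In this section $X$ is an eigenfield. Thus $\mathbb E_iP_i^2=I$ and $F(X)=\Lambda$.

### Part (a)

Put $R=U-XM$. Then $\langle X,R\rangle=0$ and $\langle R,R\rangle=I-M^2$. It follows that $M$ is a contraction and that $\operatorname{tr}\langle R,R\rangle=\mathcal V$.

Since $LX=X\Lambda$, the cross terms in $F(XM+R)$ vanish. Using $L\preceq2I$ and Lemma 5, we get
$$\operatorname{tr}F(U)=\operatorname{tr}(M\Lambda M)+\operatorname{tr}F(R)\le\operatorname{tr}\Lambda+2\mathcal V\le(1+2/\beta)\operatorname{tr}\Lambda .\qquad∎$$

### From contractions to potentials

For a contraction field $Y$ define
$$\Phi(Y)=I-\langle Y,AY\rangle .$$
If $Y$ is a potential, then $\Phi(Y)=F(Y)$.

Fix a vertex $i$. Since $G$ has no loops, the matrix $D=(AY)_i$ does not depend on $Y_i$, and
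$$\Phi(Y)=-\pi_i\big(Y_i^TD+D^TY_i\big)+(\text{terms not involving }Y_i). \tag{4}$$
An orthogonal polar factor of $D$ maximizes $\operatorname{tr}(y^TD)$ over all contractions $y$. So replacing $Y_i$ by such a factor does not increase $\operatorname{tr}\Phi$. Doing this at each vertex in turn yields a potential $g$ with
$$\operatorname{tr}F(g)\le\operatorname{tr}\Phi(Y). \tag{5}$$

### A scalar inequality

**Lemma 6.** *Let $0<\beta<1$ and $\tau=\sqrt\beta$. Put*
$$f(p)=\min\{1,p/\tau\},\qquad h(p)=\mathbf 1_{p>\beta}+\mathbf 1_{p>\tau}.$$
*Then for all $p,q\ge0$,*
$$(1-\beta)\big(1-f(p)f(q)\big)\le(1-p)_+(1-q)_++(p-q)\big(h(p)-h(q)\big).$$

*Proof.* By symmetry assume $p\le q$. Both terms on the right are nonnegative. If $p>\tau$, the left side is zero.

If $q\le\tau$, the left side equals
$$(1-\beta)\Big(1-\frac{pq}\beta\Big)=(1-p)(1-q)+\frac{(\beta-p)(q-\beta)}{\beta}.$$
The last fraction is nonpositive unless $p\le\beta<q$. In that case it is at most $q-p$, and $h(q)-h(p)=1$. This proves the inequality for $q\le\tau$.

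If $p\le\tau<q$, start from the inequality for $(p,\tau)$ and replace $\tau$ by $q$. The left side is unchanged. The first term on the right decreases by at most $q-\tau$. The second increases by at least $q-p\ge q-\tau$, because $h(q)=h(\tau)+1$. ∎

### Part (b)

If $\beta\ge1/6$, then $1+2/\beta\le1/\beta+7$, and we output $g=U$.

Suppose $\beta<1/6$. With $f,h$ as in Lemma 6, put
$$Y_i=U_if(P_i),\qquad H_i=U_ih(P_i).$$
Then $Y$ is a contraction field, and we output the potential $g$ from (5). The field $H$ is used only in the analysis.

By (2) and $\sum_{r,s}m_{rs}=d$,
$$\operatorname{tr}\Phi(Y)=\mathbb E_{ij}\sum_{r,s}\big(1-f(p_r)f(q_s)\big)m_{rs}+\mathbb E_{ij}\sum_{r,s}f(p_r)f(q_s)c_{rs}.$$
Apply Lemma 6 to the first sum, and $f(p)f(q)\le pq/\beta$ to the second. This gives
$$\operatorname{tr}\Phi(Y)\le\frac{\Sigma_1+\Sigma_2}{1-\beta}+\frac{\mathcal W}\beta, \tag{6}$$
where
$$\Sigma_1=\mathbb E_{ij}\sum_{r,s}(1-p_r)_+(1-q_s)_+\,m_{rs},\qquad \Sigma_2=\mathbb E_{ij}\sum_{r,s}(p_r-q_s)\big(h(p_r)-h(q_s)\big)m_{rs}.$$

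*Bound on $\Sigma_1$.* By $xy\le(x^2+y^2)/2$ and double stochasticity,
$$\Sigma_1\le\mathbb E_i\sum_r(1-p_r)_+^2.$$
Since $M$ is a contraction, $|(I-MP_i)v_r|=|v_r-p_rMv_r|\ge(1-p_r)_+$. Using $\mathbb E_iP_i=M$ and $\mathbb E_iP_i^2=I$, we obtain
$$\Sigma_1\le\mathbb E_i\|I-MP_i\|^2=d-2\|M\|^2+\|M\|^2=\mathcal V .$$

*Bound on $\Sigma_2$.* The terms containing $c_{rs}$ in (3) are nonnegative. Therefore
$$\Sigma_2\le\mathbb E_{ij}\,(X_i-\rho_{ij}X_j)\bullet(H_i-\rho_{ij}H_j)=2\operatorname{tr}\langle LX,H\rangle=2\sum_{k\le d}\lambda_k\langle X,H\rangle_{kk}.$$
Each column of $X$ has $L^2(\pi)$ norm $1$. Each column of $H$ has norm at most $2$, because $0\le h\le2$. By Cauchy–Schwarz, $\Sigma_2\le4\operatorname{tr}\Lambda$.

Insert both bounds in (6) and apply Lemma 5:
$$\operatorname{tr}\Phi(Y)\le\frac{\mathcal V+\mathcal W/\beta+4\operatorname{tr}\Lambda}{1-\beta}\le\frac{1/\beta+4}{1-\beta}\operatorname{tr}\Lambda=\Big(\frac1\beta+\frac5{1-\beta}\Big)\operatorname{tr}\Lambda .$$
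Since $5/(1-\beta)<6$, inequality (5) completes the proof. ∎

## 4. Proofs of Theorem 3 and Corollary 4

The following lemma turns a continuous family of weighted trace inequalities into one matrix inequality.

**Lemma 7.** *Let $\mathcal K$ be a compact metric space, and let $\Psi$ be a continuous map from $\mathcal K$ to the symmetric $d\times d$ matrices. Suppose there is a continuous map $u$ from the positive definite matrices to $\mathcal K$ such that*
$$\operatorname{tr}\big(\Omega\,\Psi(u(\Omega))\big)\ge0\quad\text{for all }\Omega\succ0 .$$
*Then $\Psi(u_*)\succeq0$ for some $u_*\in\mathcal K$.*

*Proof.* For $0<\delta<1$, let
$$\mathcal D_\delta=\{(1-\delta)\Theta+\delta I:\ \Theta\succeq0,\ \operatorname{tr}\Theta=1\}.$$
This is a compact convex set of positive definite matrices. Send $\Omega\in\mathcal D_\delta$ to the point of $\mathcal D_\delta$ nearest to $\Omega-\Psi(u(\Omega))$. This map is continuous, so it has a fixed point $\Omega_\delta$ by Brouwer's theorem.

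Put $\Psi_\delta=\Psi(u(\Omega_\delta))$. The variational characterization of the nearest point gives
$$\operatorname{tr}(\Omega'\Psi_\delta)\ge\operatorname{tr}(\Omega_\delta\Psi_\delta)\ge0\qquad\text{for all }\Omega'\in\mathcal D_\delta .$$
Thus $(1-\delta)\,v^T\Psi_\delta v+\delta\operatorname{tr}\Psi_\delta\ge0$ for every unit vector $v$. Any limit point $u_*$ of $u(\Omega_\delta)$ as $\delta\to0$ therefore satisfies $\Psi(u_*)\succeq0$. ∎

We apply this lemma twice. Both applications use the fact that the orthogonal polar factor is a continuous function on the invertible matrices.

**Proposition 8.** *For every field $X$ there is a potential $U$ such that $B=\langle X,U\rangle$ satisfies*
$$BB^T\succeq\langle X,X\rangle-F(X)/\beta .$$

*Proof.* The set $\mathcal K=O(d)^V$ is compact, so the set of fields $X$ for which the conclusion holds is closed. We may therefore assume that every $X_i$ is invertible. For $U\in\mathcal K$ put
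$$\Psi(U)=\langle X,U\rangle\langle X,U\rangle^T-\langle X,X\rangle+F(X)/\beta .$$

Given $\Omega\succ0$, let $U=u(\Omega)$ consist of the polar factors of the matrices $X_i\Omega^{1/2}$. Apply Lemma 5 to the field $X\Omega^{1/2}$. Its mean modulus is $M=\Omega^{1/2}\langle X,U\rangle$, so the lemma gives
$$\operatorname{tr}\big(\Omega\langle X,X\rangle\big)-\operatorname{tr}\big(\Omega\langle X,U\rangle\langle X,U\rangle^T\big)\le\operatorname{tr}\big(\Omega F(X)\big)/\beta .$$
This says that $\operatorname{tr}(\Omega\Psi(u(\Omega)))\ge0$, and Lemma 7 applies. ∎

**Proposition 9.** *For every contraction field $Y$ there is a potential $g$ with $F(g)\preceq\Phi(Y)$.*

*Proof.* We treat the vertices one at a time. By (4), it suffices to show that for every matrix $D$ and every contraction $y$ there is $u\in O(d)$ with
$$\Psi(u):=(u-y)^TD+D^T(u-y)\succeq0 .$$
By compactness of $O(d)$ we may assume that $D$ is invertible. Let $u(\Omega)$ be the polar factor of $D\Omega$. It maximizes $\operatorname{tr}(z^TD\Omega)$ over contractions $z$, so
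$$\operatorname{tr}\big(\Omega\Psi(u(\Omega))\big)=2\operatorname{tr}\big((u(\Omega)-y)^TD\Omega\big)\ge0 .$$
Lemma 7 applies with $\mathcal K=O(d)$. ∎

### Proof of Theorem 3

Let $\Pi$ be the diagonal projection onto the coordinates $k\le d$ with $\lambda_k\le\beta$. Let $X$ be an eigenfield multiplied on the right by $\Pi$. Then $\langle X,X\rangle=\Pi$ and $LX=X\Lambda$. Put
$$T=\langle X,X\rangle-F(X)/\beta=\Pi\,(I-\Lambda/\beta).$$
This matrix is diagonal, and it satisfies $0\preceq T\preceq I$ and $I-T\preceq\Lambda/\beta$.

*Step 1: a contraction field correlated with $X$.* Proposition 8 gives a potential $U$ with $BB^T\succeq T$, where $B=\langle X,U\rangle$. So $B^Tv\mapsto T^{1/2}v$ is a well-defined contraction on the range of $B^T$. Extend it by zero on the orthogonal complement and transpose. This gives a contraction $\Gamma$ with $B\Gamma=T^{1/2}$.

The contraction field $Z=U\Gamma$ satisfies $\langle X,Z\rangle=T^{1/2}$. Write $Z=XT^{1/2}+R$. Then
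$$\langle X,R\rangle=0,\qquad\langle R,R\rangle=\langle Z,Z\rangle-T\preceq I-T. \tag{7}$$

*Step 2: diffusion.* For an integer $t\ge0$ put
$$Y=\Big(\frac{I+A}2\Big)^tZ.$$
Each $Y_i$ is a convex combination of contractions, so $Y$ is a contraction field. Moreover,
$$\Phi(Y)=I-\langle Z,\varphi(L)Z\rangle,\qquad\text{where }\varphi(x)=(1-x)(1-x/2)^{2t}.$$

On $[0,2]$ we have
$$\varphi(x)\ge-4^{-t}\qquad\text{and}\qquad\varphi(x)\ge1-(t+1)x .$$
The first bound holds because $\varphi$ is negative only for $x>1$. The second follows from Bernoulli's inequality when $x\le1$, and from $\varphi(x)\ge1-x$ when $x\ge1$.

Since $\varphi(L)X=X\varphi(\Lambda)$, (7) gives
$$\langle Z,\varphi(L)Z\rangle=\varphi(\Lambda)T+\langle R,\varphi(L)R\rangle\succeq\varphi(\Lambda)T-4^{-t}(I-T).$$
The matrices $T$ and $\Lambda$ are diagonal, so
$$\Phi(Y)\preceq\big(I-\varphi(\Lambda)\big)T+(1+4^{-t})(I-T)\preceq(t+1)\Lambda+(1+4^{-t})(I-T). \tag{8}$$

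*Step 3: rounding.* By Proposition 9 and $I-T\preceq\Lambda/\beta$, some potential $g$ satisfies
$$F(g)\preceq\Big(t+1+\frac{1+4^{-t}}\beta\Big)\Lambda .$$
The choice $t=0$ gives the factor $1+2/\beta$. The choice $t=\lceil\log_4(1/\beta)\rceil$ is nonnegative because $\beta\le2$, and it gives a factor of at most $1/\beta+\log_4(1/\beta)+3$.

The upper bounds on the diagonal entries and eigenvalues of $F(g)$ follow. For the lower bounds, note that $\langle g,g\rangle=I$. So $F(g)$ is a compression of $L$, and its $k$-th eigenvalue is at least $\lambda_k$ by Cauchy interlacing. ∎

### Proof of Corollary 4

The lower bound follows from $\nu_G^{SO}\ge\nu_G\ge\bar\lambda\ge\bar\lambda'$.

For the upper bound, take $g$ from Theorem 3. Change the sign of its last column at every vertex where $\det g_i=-1$. This gives $g':V\to SO(d)$ with $F(g')_{kk}=F(g)_{kk}$ for $k<d$.

Every $W\in SO(d)$ is an orthogonal direct sum of planar rotations and possibly a fixed line. Hence the nonzero singular values of $I-W$ occur in equal pairs. With $e_1,\dots,e_d$ the standard basis, it follows that $|(I-W)e_d|^2\le\frac12\|I-W\|^2$. Equivalently,
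$$\|I-W\|^2\le2\sum_{k<d}|(I-W)e_k|^2 .$$
Apply this to $W=(g_i')^T\rho_{ij}g'_j$ and average over the edges:
$$d\,\nu(g')\le2\sum_{k<d}F(g)_{kk}\le2C_\beta\sum_{k<d}\lambda_k\le 2C_\beta\, d\,\bar\lambda' .\qquad∎$$

The $d$-th eigenvector is not needed in this construction. If coordinate $d$ is removed from $\Pi$, then (8) still holds, and $1-T_{kk}\le\lambda_k/\beta$ for all $k<d$. These are the only entries used.

## 5. Proof of Theorem 2

Let $n$ be a large power of $2$. Let $J$ be the $n\times n$ matrix with zero diagonal and all other entries equal to $1/(n-1)$. Let $S$ be obtained from Sylvester's symmetric Hadamard matrix of order $n$ by setting the diagonal to zero and dividing by $n-1$. Then $S$ and $J$ have the same entries up to sign, and
$$\varepsilon_n:=\|S\|_{\rm op}\le\frac{\sqrt n+1}{n-1}\longrightarrow0 .$$

Let $Q$ be a symmetric stochastic matrix whose second largest eigenvalue is $1-\gamma>0$. Use the weights $w=Q\otimes J$. This graph has no loops, and all its degrees are $1$. The eigenvalues of $w$ are those of $Q$, together with numbers of modulus at most $1/(n-1)$. So for large $n$ the spectral gap is exactly $\gamma$.

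Any symmetric matrix that agrees with $w$ entrywise up to sign is the operator $A$ of an $O(1)$ connection on this graph.

### The case $d=1$

Take
$$Q=\begin{pmatrix}1-\gamma/2&\gamma/2\\ \gamma/2&1-\gamma/2\end{pmatrix},\qquad Q'=\begin{pmatrix}1-\gamma/2&0\\0&0\end{pmatrix},\qquad A=Q'\otimes J+(Q-Q')\otimes S .$$
Testing $L$ on the indicator of the first $n$ vertices gives $\lambda_1\le\gamma/2$. Every $g:V\to\{\pm1\}$ satisfies $\langle g,Ag\rangle\le\frac12(1-\gamma/2)+\varepsilon_n$. Hence, for large $n$,
$$\nu_G\ge\frac12+\frac\gamma4-\varepsilon_n>\frac12\ge\frac{\lambda_1}{\gamma}.$$

### The case $d\ge2$

The cycle of length $\ell$ has spectral gap $\gamma_\ell=2\sin^2(\pi/\ell)$. Since $\gamma_4=1$, we can choose $\ell\ge4$ with $\gamma_{\ell+1}<\gamma\le\gamma_\ell$. Put
$$\theta=\gamma/\gamma_\ell,\qquad \kappa=\cos(\pi/\ell).$$
By concavity of the sine, $1\ge\theta>(\ell/(\ell+1))^2\ge16/25$. Also $\kappa\ge1/\sqrt2$. Therefore
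$$\theta(1+\kappa)>1,\qquad \beta=\gamma/2=\theta(1-\kappa^2). \tag{9}$$

Let $Q=(1-\theta)I+\theta Q_\ell$, where $Q_\ell$ is the simple random walk on the $\ell$-cycle. The gap of $Q$ is $\gamma$.

Let $Q^-$ be $Q$ with the sign of one cycle edge reversed. Its eigenvalues are $1-\theta+\theta\cos((2k+1)\pi/\ell)$ for $0\le k<\ell$. The largest has multiplicity two and equals $1-\mu$, where
$$\mu=\theta(1-\kappa)\in(0,1).$$

Choose the $\rho_{ij}$ to be diagonal sign matrices such that, coordinate by coordinate,
$$A=(Q^-\otimes J)\ \oplus\ (Q\otimes S)\ \oplus\ (Q\otimes J)^{\oplus(d-2)} .$$
The last $d-2$ summands give $L$ the eigenvalue $0$ with multiplicity $d-2$. The first gives it the eigenvalue $\mu$ twice. Hence $d\bar\lambda\le2\mu$, and by (9),
$$\frac{d\bar\lambda}\beta\le\frac2{1+\kappa}=1+\frac{\mu}{\theta(1+\kappa)}<1+\mu . \tag{10}$$

Now let $g$ be any potential. The quantity $\operatorname{tr}F(g)$ is the sum over $r$ of the energy of the $r$-th row of $g$ under the $r$-th scalar connection. Each row is a unit vector at every vertex, so its energy is at least the smallest eigenvalue of the corresponding summand of $L$.

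For large $n$, that eigenvalue is $\mu$ for the first summand and at least $1-\varepsilon_n$ for the second. Thus
$$d\,\nu_G\ge1+\mu-\varepsilon_n .$$
The gap in the last inequality of (10) does not depend on $n$. So $\nu_G>\bar\lambda/\beta$ for large $n$. ∎

## 6. Remarks

**Unsquared frustration.** The unsquared frustration constant $\nu_{G,1}$ of [2, §4] satisfies $\nu_{G,1}\le\sqrt{2\nu_G}$, as shown there. Theorem 1 therefore improves their bound $\nu_{G,1}\le 6d^2\sqrt{57\,\bar\lambda/\gamma}$ to $\nu_{G,1}\le\sqrt{(4/\gamma+14)\bar\lambda}$.

**What remains open.** Theorem 1 is algorithmic, whereas Theorem 3 and Corollary 4 are proved as existence statements. I do not know whether the logarithmic term in $C_\beta$ can be replaced by a constant, as it can for the trace.
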